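\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb,a4wide}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\ui}{\mathrm{i}}
\newcommand{\ue}{\mathrm{e}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\rz}{\mathbb{R}}
\newcommand{\nz}{\mathbb{N}}
\newcommand{\kz}{\mathbb{C}}
\newcommand{\eins}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\vecB}{\boldsymbol{B}}
\newcommand{\vecC}{\boldsymbol{C}}
\newcommand{\vecsig}{\boldsymbol{\sigma}}
\newcommand{\vecSig}{\boldsymbol{\Sigma}}
\newcommand{\mean}[1]{\langle #1\rangle_E}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}
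\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\begin{document}

\title{\bf An optimal criterion for quantum ergodicity\\ of Pauli Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Pauli Hamiltonian with arbitrary spin $s$ is shown to be quantum ergodic,
together with all its perturbations of norm $o(\hbar)$, if and only if its spin
transport has no non-trivial measurable constant of motion. This is weaker than
ergodicity of the combined translational and spin dynamics precisely when
$s\le 5/2$. The criterion holds for an open and dense set of spin couplings over
any ergodic flow with non-zero Lyapunov exponents. In negative curvature a
Zeeman term yields quantum ergodicity exactly when the field has no fixed axis.
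For an individual operator the criterion is in general not necessary, but for
Anosov flows with two degrees of freedom the exceptions are shown to be rare.
\end{abstract}

\section{Introduction}
\label{sec1}

Few statements about the eigenfunctions of classically chaotic systems have
the status of theorems. The most general one is quantum ergodicity
\cite{Shn74,Zel87,Col85,HelMarRob87}: when the classical flow on an energy shell
is ergodic, almost all eigenfunctions with nearby energies equidistribute on
that shell as $\hbar\to0$.

For a particle with spin, ergodicity of the translational motion is not enough,
because some component of the spin may be conserved. Bolte and Glaser
\cite{BolGla00} pointed this out and proved quantum ergodicity for spin 1/2,
assuming that an $\SU(2)$-extension $Y^t$ of the Hamiltonian flow is ergodic.
Arbitrary spin was treated in \cite{BolGlaKep01}, with an extension by the sphere
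in place of $Y^t$, and matrix valued principal symbols in \cite{BolGla04}.
Ergodicity of an extended flow is also the hypothesis used for Dirac and Hodge
operators \cite{JakStr07} and for families of bundles of growing rank
\cite{CekLef24,BenMaRod24}. These are sufficient conditions, and two questions
remain. One is which condition is really needed. The other is when it holds.

Our main result, Theorem \ref{QE}, answers the first question. For each
observable it determines the largest limiting variance of expectation values
that a perturbation of norm $o(\hbar)$ can produce. It follows that quantum
ergodicity holds for all such perturbations if and only if the spin transport is
\emph{irreducible}, i.e.\ has no measurable matrix valued constants of motion
apart from multiples of the identity. The growth condition on the Hamiltonian
imposed in \cite{BolGla00} is not required. For spin 1/2 and ergodic
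translational motion, irreducibility only asks that the spin transport cannot be
reduced to an abelian group. Ergodicity of $Y^t$ turns out to be the right
condition exactly for $s\ge3$. The sufficiency of irreducibility builds on
\cite{Zel96} and is implicit, for the operators studied there, in
\cite{JakStr07}. Its necessity is related to the characterisation of ergodicity
of scalar systems by near-diagonal matrix elements \cite{Sun97,Tat99}.

As to the second question, Theorem \ref{generic} shows that over an ergodic flow
with non-zero Lyapunov exponents the hypothesis on the spin holds for an open
and dense set of couplings. These may be taken to be Zeeman terms supported in a
prescribed small ball. Results of this kind are known for uniformly hyperbolic
dynamics \cite{Bri75,FiePar99,CekLef20}. In negative curvature we use
\cite{GPSU16} to decide quantum ergodicity for every Zeeman term, with no
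perturbation involved (Theorem \ref{Zeeman}).

One would like irreducibility to be necessary for each individual Hamiltonian.
We disprove this, and show that no condition on the classical dynamics can be
both necessary and sufficient (Theorem \ref{counter}). For Anosov flows,
however, irreducibility is the weakest sufficient condition on the classical
dynamics, and with two degrees of freedom it becomes necessary after a null set
of values of one parameter is discarded (Theorem \ref{converse}).

Section \ref{sec2} fixes the setting. The two estimates behind the main result
are derived in section \ref{sec3}, and the criterion is proven in section
\ref{sec4}. Section \ref{sec5} verifies it for chaotic translational motion, and
section \ref{sec6} discusses the converse for individual operators.

\section{Semiclassical background}
\label{sec2}

The configuration space $X$ is $\rz^d$ or a closed connected Riemannian
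manifold, with $d\ge2$. We consider self-adjoint semiclassical
pseudodifferential operators $\hat H$ on $L^2(X)\otimes\kz^n$ with classical
Weyl symbols
\begin{equation}
H\sim H_0\,\eins_n+\hbar H_1+\dots\ ,
\end{equation}
where $H_0$ is real and scalar; see \cite{DimSjo99,Zwo12} for the calculus. On a
manifold $\hat H$ acts on half-densities and $H_1$ is its subprincipal symbol.
We fix an energy $E$ and assume the following.
\begin{enumerate}
\item $H_0$ is bounded from below. If $X=\rz^d$, then
$H\in\mathrm S^0_{\mathrm{cl}}(m)$ for an order function $m\ge1$, and
$|H_0+\ui|\ge c\,m$. If $X$ is closed, $\hat H$ is elliptic of positive order.
\item For some $\varepsilon>0$ the set $H_0^{-1}([E-\varepsilon,E+\varepsilon])$
is compact and contains no critical point, and
$\Omega_E:=H_0^{-1}(E)\neq\emptyset$.
\item The periodic points of the Hamiltonian flow $\Phi^t$ of $H_0$ form a null
set for the normalised Liouville measure $\mu_E$ on $\Omega_E$.
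\end{enumerate}
The last condition holds whenever $\Phi^t$ is ergodic. An \emph{observable}
$\hat B$ is a self-adjoint operator with classical symbol of order zero (in
$\mathrm S^0_{\mathrm{cl}}(1)$ if $X=\rz^d$), and $B_0$ is its principal symbol.

The spin transport along the trajectory through $z=(x,p)\in\Omega_E$ is the
unitary solution of
\begin{equation}
\dot u(z,t)+\ui H_1(\Phi^tz)\,u(z,t)=0\ ,\qquad u(z,0)=\eins_n\ .
\end{equation}
For matrix valued functions on $\Omega_E$ we put
\begin{equation}
\mean{B}:=\frac1n\int_{\Omega_E}\tr B\ \ud\mu_E\ ,\qquad
\|B\|_E^2:=\mean{B^\dagger B}\ .
\end{equation}
On the resulting $L^2$-space
\begin{equation}
(V_tB)(z):=u(z,t)^\dagger\,B(\Phi^tz)\,u(z,t)
\end{equation}
is a unitary group with generator $LB=\{H_0,B\}+\ui[H_1,B]$. We call its fixed
vectors \emph{constants of motion} and denote the orthogonal projection onto
them by $P$. The mean ergodic theorem gives
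\begin{equation}
\label{BT}
B_T:=\frac1T\int_0^TV_tB\ \ud t\ \longrightarrow\ PB\quad(T\to\infty)\ ,
\qquad\text{and}\qquad \|LB_T\|_E\le\frac2T\,\|B\|_E\ .
\end{equation}

\begin{defn}
The spin transport is \emph{irreducible} if every constant of motion is a
constant multiple of $\eins_n$, i.e.\ if $PB=\mean{B}\eins_n$ for all $B$.
\end{defn}

Scalar $B$ are included, so irreducibility implies ergodicity of $\Phi^t$.

A \emph{Pauli Hamiltonian} with spin $s$ has $n=2s+1$ and
$H_1=C_0\eins_n+\vecC\cdot\vecSig$, where the $\Sigma_k$ represent the matrices
$\sigma_k/2$ in the irreducible representation $\pi_s$ of $\SU(2)$. Up to a phase
one then has $u=\pi_s(g)$, with
\begin{equation}
\label{gtrans}
\dot g(z,t)+\tfrac{\ui}{2}\,\vecC(\Phi^tz)\cdot\vecsig\,g(z,t)=0\ ,\qquad
g(z,0)=\eins_2\ .
\end{equation}
The flow assumed to be ergodic in \cite{BolGla00} is
$Y^t(z,h)=(\Phi^tz,g(z,t)h)$ on $\Omega_E\times\SU(2)$.

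We need two facts from semiclassical analysis. Let $\hat K:=(\hat H-E)/\hbar$.
First, if the observable $\hat A$ has a compactly supported symbol, the product
formula shows that $\ui[\hat K,\hat A]$ is an observable with principal symbol
$LA_0$. This will replace the Egorov theorem, which is why no growth condition
appears. The second fact is the following.

\begin{prop}[Szeg\"o limit formula]
\label{Szego}
Let $\Pi_\Delta$ be the spectral projection of $\hat K$ for a bounded interval
$\Delta$. For every operator $\hat B$ with classical symbol of order zero,
\begin{equation}
\lim_{\hbar\to0}\,(2\pi\hbar)^{d-1}\Tr(\Pi_\Delta\hat B)
=\frac{n\,|\Delta|}{2\pi}\,\vol\Omega_E\,\mean{B_0}\ .
\end{equation}
\end{prop}

This is \cite[Prop.~3.2 and eq.~(3.30)]{BolGla00}, applied to $\hat H-\hbar c$
with $c$ the midpoint of $\Delta$. It is the usual sharp Weyl asymptotics for
aperiodic flows, see also \cite{DimSjo99,Ivr98}. The dynamics enters only through
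condition 3, and the proof is the same on a closed manifold.

\section{Szeg\"o limit formula and approximate constants of motion}
\label{sec3}

Fix $\omega>0$ and let $I:=[E-\hbar\omega,E+\hbar\omega]$. We write
$\Pi:=\Pi_{[-\omega,\omega]}$ and $N_I:=\Tr\Pi$. By a \emph{small perturbation}
we mean a family of bounded self-adjoint operators $\hat R=\hat R(\hbar)$ with
$\|\hat R\|=o(\hbar)$. Such perturbations do not affect the Szeg\"o limit formula.

\begin{lemma}
\label{stable}
Let $\hat R$ be a small perturbation and $\Pi'$ the spectral projection of
$\hat H+\hat R$ for $I$. Then $\Pi'$ has finite rank for small $\hbar$, and the
trace norm of $\Pi-\Pi'$ is $o(N_I)$.
\end{lemma}

\begin{proof}
Let $\hat K':=\hat K+\hat R/\hbar$, and for $0<\delta<\omega$ let $\Pi_\pm$ be the
spectral projections of $\hat K$ for $\{|\lambda|\le\omega\pm\delta\}$. The
operator $Z:=(1-\Pi_+)\Pi'$ satisfies
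$\hat KZ=Z\hat K'-(1-\Pi_+)\hat R\Pi'/\hbar$. Hence
\begin{equation}
\label{DK}
(\omega+\delta)\|Z\|\le\omega\|Z\|+\|\hat R\|/\hbar\ ,
\end{equation}
so that $\|Z\|\to0$ and $\Tr\Pi'\le\Tr\Pi_+$ for small $\hbar$. In the same way
$\|(1-\Pi')\Pi_-\|\to0$, which gives
$\Tr(\Pi\Pi')\ge\Tr(\Pi_-\Pi')\ge(1-o(1))\Tr\Pi_-$. By Proposition \ref{Szego},
\[
\|\Pi-\Pi'\|_\HS^2=\Tr\Pi+\Tr\Pi'-2\Tr(\Pi\Pi')\le
\bigl(3\delta/\omega+o(1)\bigr)N_I\ .
\]
Since $\delta$ is arbitrary and $\Pi-\Pi'$ has rank $O(N_I)$, the claim follows
from the Cauchy-Schwarz inequality.
\end{proof}

Next we show that the conserved part of an observable is retained in arbitrarily
short spectral windows. Divide $[-\omega,\omega]$ into $\nu$ disjoint intervals
$\Delta_a$ of equal length, let $\Pi_a:=\Pi_{\Delta_a}$, and set
$\cE_\nu(\hat B):=\sum_a\Pi_a\hat B\Pi_a$.

\begin{lemma}
\label{blocks}
For every observable $\hat B$ and every $\nu\in\nz$,
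\begin{equation}
\liminf_{\hbar\to0}\,\frac1{N_I}\,\|\cE_\nu(\hat B)\|_\HS^2\ \ge\ \|PB_0\|_E^2\ .
\end{equation}
\end{lemma}

\begin{proof}
Let $B_T$ be the average (\ref{BT}) of $B_0$, and let $\hat A$ be an observable
whose symbol has compact support and equals $B_T$ on $\Omega_E$. Consider a
normalised eigenvector $\psi$ of $\hat K$ with eigenvalue $\lambda\in\Delta_a$. If
$\lambda$ has distance at least $\eta$ from the endpoints of $\Delta_a$, then
\[
\|(1-\Pi_a)\hat A\psi\|\le\eta^{-1}\|(\hat K-\lambda)\hat A\psi\|
=\eta^{-1}\|[\hat K,\hat A]\psi\|\ .
\]
Otherwise we use the bound $\|\hat A\psi\|$. Summing over an eigenbasis and
applying Proposition \ref{Szego}, we obtain
\begin{equation}
\label{offblock}
\limsup_{\hbar\to0}\frac1{N_I}\sum_a\|(1-\Pi_a)\hat A\Pi_a\|_\HS^2
\le\frac{\nu\eta}{\omega}\,\|B_T\|_E^2+\eta^{-2}\|LB_T\|_E^2\ .
\end{equation}
With $\eta=T^{-1/2}$ the right-hand side is $O(T^{-1/2})$. Now
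\[
\Tr\bigl(\cE_\nu(\hat B)\hat A\bigr)=\Tr(\Pi\hat B\hat A)
-\sum_a\Tr\bigl(\Pi_a\hat B(1-\Pi_a)\hat A\Pi_a\bigr)\ .
\]
The left-hand side is bounded by $\|\cE_\nu(\hat B)\|_\HS\|\hat A\Pi\|_\HS$, and
the last sum is controlled by (\ref{offblock}). Therefore
\[
\|B_T\|_E\,\liminf_{\hbar\to0}N_I^{-1/2}\|\cE_\nu(\hat B)\|_\HS
\ \ge\ |\mean{B_0B_T}|-O(T^{-1/4})\ .
\]
As $T\to\infty$ one has $\|B_T\|_E\to\|PB_0\|_E$ and
$\mean{B_0B_T}\to\|PB_0\|_E^2$, which proves the lemma.
\end{proof}

\section{Quantum ergodicity}
\label{sec4}

Let $\psi_1,\dots,\psi_N$ be an orthonormal basis of eigenvectors for the
spectrum of $\hat H+\hat R$ in $I$. The variance of an observable is
\begin{equation}
S_2(\hat B):=\frac1N\sum_{k=1}^N
\bigl|\langle\psi_k,\hat B\psi_k\rangle-\mean{B_0}\bigr|^2\ .
\end{equation}
We call $\hat H+\hat R$ \emph{quantum ergodic} if $S_2(\hat B)\to0$ as
$\hbar\to0$, for all observables and all choices of eigenbases. By the usual
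diagonal argument \cite{Zel87,Col85}, the expectation values then converge to
$\mean{B_0}$ along a subsequence of density one that does not depend on
$\hat B$. This is the conclusion of \cite[Thm.~4.1]{BolGla00}.

\begin{theorem}[Quantum ergodicity]
\label{QE}
Let $\hat H$ satisfy conditions 1.--3.\ and let $\hat B$ be an observable. For
every small perturbation $\hat R$ and every choice of eigenbases,
\begin{equation}
\label{variance}
\limsup_{\hbar\to0}S_2(\hat B)\le\bigl\|PB_0-\mean{B_0}\eins_n\bigr\|_E^2\ .
\end{equation}
There is a small perturbation for which $\hat H+\hat R$ has simple spectrum in
$I$ and $S_2(\hat B)$ converges to the right-hand side. In particular, the
following are equivalent:
\begin{enumerate}
\item[(i)] The spin transport is irreducible.
\item[(ii)] $\hat H+\hat R$ is quantum ergodic for every small perturbation
$\hat R$, including $\hat R=0$.
\end{enumerate}
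\end{theorem}

\begin{proof}
After subtracting a constant we may assume $\mean{B_0}=0$. The smooth function
\[
A_0:=-\frac1T\int_0^T\!\!\int_0^tV_{t'}B_0\ \ud t'\,\ud t
\]
on $\Omega_E$ satisfies $LA_0=B_0-B_T$. Extend it to a compactly supported
hermitian symbol with quantisation $\hat A$. The observable
$\hat D:=\hat B-\ui[\hat K,\hat A]$ then has principal symbol $B_T$ on
$\Omega_E$. Since $\psi_k$ is an eigenvector of $\hat K+\hat R/\hbar$,
\[
\langle\psi_k,[\hat K,\hat A]\psi_k\rangle
=-\hbar^{-1}\langle\psi_k,[\hat R,\hat A]\psi_k\rangle=o(1)
\]
uniformly in $k$. Lemma \ref{stable} and Proposition \ref{Szego} thus give
\[
S_2(\hat B)\le\frac1N\Tr(\Pi'\hat D^2)+o(1)=\|B_T\|_E^2+o(1)\ ,
\]
and (\ref{variance}) follows as $T\to\infty$.

For the second statement, Lemma \ref{blocks} allows us to choose
$\nu=\nu(\hbar)\to\infty$ so slowly that
$\liminf N_I^{-1}\|\cE_\nu(\hat B)\|_\HS^2\ge\|PB_0\|_E^2$. In each space
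$\ran\Pi_a$ take an orthonormal basis that diagonalises $\Pi_a\hat B\Pi_a$, and
assign to its members distinct numbers in $E+\hbar\Delta_a$. Let $\hat H+\hat R$
have these eigenvectors and eigenvalues on $\ran\Pi$, and let it equal $\hat H$
on the orthogonal complement. Then $\|\hat R\|\le2\omega\hbar/\nu=o(\hbar)$, the
spectrum in $I$ is simple, and
$S_2(\hat B)=N_I^{-1}\|\cE_\nu(\hat B)\|_\HS^2$. Together with (\ref{variance})
this yields the asserted limit.

The equivalence follows because the smooth hermitian functions on $\Omega_E$
span a dense subspace of $L^2$.
\end{proof}

We now compare (i) with the earlier criteria for Pauli Hamiltonians. Suppose that
$\Phi^t$ is ergodic. By the theorem of Mackey and Zimmer \cite{Zim76} there are a
closed subgroup $\Gamma\subset\SU(2)$ and a measurable map
$\phi:\Omega_E\to\SU(2)$ such that
\[
g'(z,t):=\phi(\Phi^tz)^{-1}g(z,t)\,\phi(z)
\]
takes values in $\Gamma$ and defines an ergodic flow on $\Omega_E\times\Gamma$.
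The flow $Y^t$ is ergodic if and only if $\Gamma=\SU(2)$. Since no proper closed
subgroup acts transitively on the sphere, the hypothesis of \cite{BolGlaKep01}
also amounts to $\Gamma=\SU(2)$. We write $2T$, $2O$, $2I$ for the binary
tetrahedral, octahedral and icosahedral groups.

\begin{prop}
\label{spins}
If $\Phi^t$ is ergodic, the transport of a spin $s\ge1/2$ is irreducible exactly
in the following cases, up to conjugacy:
\begin{center}
\begin{tabular}{c|l}
$s$ & $\Gamma$\\ \hline
$1/2$ & any non-abelian group\\
$1$ & $2T$, $2O$, $2I$, $\SU(2)$\\
$3/2$ & $2O$, $2I$, $\SU(2)$\\
$2$, $5/2$ & $2I$, $\SU(2)$\\
$\ge3$ & $\SU(2)$
\end{tabular}
\end{center}
\end{prop}

\begin{proof}
Let $M$ be a constant of motion and $M':=\pi_s(\phi)^{-1}M\pi_s(\phi)$. The
function $\pi_s(h)^{-1}M'(z)\pi_s(h)$ on $\Omega_E\times\Gamma$ is invariant, and
hence constant. Thus $M'$ is a constant matrix that commutes with
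$\pi_s(\Gamma)$. Conversely, every such matrix yields a constant of motion.

Under conjugation the $n\times n$ matrices decompose as
$\pi_0\oplus\pi_1\oplus\dots\oplus\pi_{2s}$. Irreducibility therefore means that
the image of $\Gamma$ in $\SO(3)$ fixes no non-zero spherical harmonic of degree
$1,\dots,2s$. The proper closed subgroups of $\SO(3)$ are the cyclic groups and
$\SO(2)$, the dihedral groups and $\mathrm O(2)$, and the tetrahedral, octahedral
and icosahedral groups. The lowest positive degree of an invariant harmonic is
$1$, $2$, $3$, $4$ and $6$, respectively.
\end{proof}

Every finite $\Gamma$ occurs. Indeed, the fundamental group of a closed oriented
hyperbolic surface maps onto $\Gamma$, and the associated flat $\SU(2)$-bundle is
topologically trivial. Its connection Laplacian, multiplied by $\hbar^2$, is a
Pauli Hamiltonian with spin-orbit coupling. The flow on $\Omega_E\times\Gamma$ is
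the geodesic flow of a connected finite cover, which is ergodic. Hence (i) is
strictly weaker than ergodicity of $Y^t$ for each $s\le5/2$.

\section{Chaotic translational motion}
\label{sec5}

We call an ergodic flow $\Phi^t$ \emph{hyperbolic} if its Lyapunov exponents on
$\Omega_E$ with respect to $\mu_E$ are non-zero, except in the flow direction. No
uniformity is required. For $d=2$ positive entropy suffices.

We keep $H_0$ fixed and vary the coupling $\vecC$. Let $U\subset X$ be an open set
containing a point $x$ with $(x,p)\in\Omega_E$ and $\partial_pH_0(x,p)\neq0$ for
some $p$. Let $\cV$ be any real vector space of smooth functions on $\Omega_E$
that contains $C_0^\infty(U)$, viewed as functions of $x$ alone. The smallest
choice describes Zeeman terms supported in $U$.

\begin{theorem}
\label{generic}
Let $\Phi^t$ be ergodic and hyperbolic. There is a non-empty set
$\cG\subset\cV^3$ with the following properties.
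\begin{enumerate}
\item[(a)] $\cG$ is open in the $C^1$-topology, and every straight line that meets
$\cG$ lies in $\cG$ apart from a discrete set. In particular, $\cG$ is dense in
the $C^\infty$-topology.
\item[(b)] If $\vecC|_{\Omega_E}\in\cG$, then $Y^t$ is ergodic, and the Pauli
Hamiltonian is quantum ergodic for every spin.
\end{enumerate}
\end{theorem}

The proof uses holonomies along stable and unstable manifolds, as in Brin's work
\cite{Bri75}, together with Hopf's argument. From Pesin theory
\cite{Pes77,BarPes07} we need the following. There are a compact set
$\Lambda\subset\Omega_E$ of positive measure, constants $c,\lambda>0$, and
continuous maps $w:\Lambda\times\Lambda\to\Omega_E$ and
$\theta:\Lambda\times\Lambda\to[-1,1]$ such that, with $w=w(z,z')$ and
$\theta=\theta(z,z')$,
\begin{equation}
\label{Pesin}
\dist(\Phi^{-t}w,\Phi^{-t}z)+\dist(\Phi^{t+\theta}w,\Phi^tz')\le c\,\ue^{-\lambda t}
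\qquad(t\ge0)\ ,
\end{equation}
and such that preimages of null sets under $w$ are null sets. Here $\Lambda$ is a
small piece of a Pesin set, and $w$ is the intersection of the local unstable
manifold of $z$ with the local weak stable manifold of $z'$. The last property
is the absolute continuity of these laminations.

\begin{proof}
We first construct holonomies around closed loops. If the orbits of $y$ and $y'$
approach each other as in (\ref{Pesin}) for $t\to\pm\infty$, put
\[
h^\pm(y,y'):=\lim_{t\to\pm\infty}g(y',t)^{-1}g(y,t)\ .
\]
The limit exists because, by (\ref{gtrans}),
\[
\frac{\ud}{\ud t}\,g(y',t)^{-1}g(y,t)=\frac\ui2\,g(y',t)^{-1}
\bigl(\vecC(\Phi^ty')-\vecC(\Phi^ty)\bigr)\cdot\vecsig\,g(y,t)
=O(\ue^{-\lambda|t|})\ .
\]
For a complex coupling $\vecC+\zeta\vecC'$ one has
$\|g^{\pm1}\|\le\ue^{c'|\mathrm{Im}\,\zeta|\,|t|}$, so the convergence is locally
uniform in a strip around the real $\zeta$-axis. For $z,z'\in\Lambda$ let
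\[
h(z,z'):=h^+(\Phi^\theta w,z')\,g(w,\theta)\,h^-(z,w)\ .
\]
For $z_0\in\Lambda$, $t\in\nz$ and $z\in\Lambda_t:=\Lambda\cap\Phi^{-t}\Lambda$
define
\begin{equation}
k(z_0,z,t):=h(z_0,\Phi^tz)^{-1}\,g(z,t)\,h(z_0,z)\in\SU(2)\ .
\end{equation}
This matrix depends continuously on $z_0$, $z$ and $\vecC\in C^1$, and it is real
analytic along straight lines in $\cV^3$.

Let $F$ be a smooth matrix valued function and $M:=PF$. By Birkhoff's theorem for
$Y^t$, the forward and backward averages of $V_tF$ both converge to $M$ on an
invariant set $\Omega'$ of full measure. For $y,y'\in\Omega'$ as above, comparing
these averages shows that $M(y')$ is $M(y)$ conjugated by $\pi_s(h^\pm(y,y'))$.
As $w(z,z')\in\Omega'$ for almost all pairs, we conclude that
\begin{equation}
\label{commute}
\bigl[M(z_0),\pi_s(k(z_0,z,t))\bigr]=0\qquad
\text{for almost all }(z_0,z)\in\Lambda\times\Lambda_t\ .
\end{equation}

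We next look for two loops whose holonomies vary independently. Replacing $\vecC$
by $\epsilon\vecC$ gives
\begin{equation}
\label{linear}
k(z_0,z,t)=\eins_2-\frac{\ui\epsilon}2\,\ell(\vecC)\cdot\vecsig+O(\epsilon^2)\ ,
\qquad \ell(f)=\int_0^tf(\Phi^{t'}z)\ \ud t'+e(f)\ .
\end{equation}
The functional $e$ consists of four integrals of differences of $f$ along
asymptotic orbits and two integrals over times at most one. By (\ref{Pesin}) it
is bounded in terms of a H\"older norm, $|e(f)|\le c\,\|f\|_{C^{1/2}}$, uniformly
in $z_0$, $z$ and $t$.

Fix $z_0\in\supp(\mu_E|_\Lambda)$. Almost every $z\in\Lambda$ has an
equidistributed orbit, lies in $\Lambda_{t_j}$ for a sequence of integers
$t_j\to\infty$, and belongs to $\supp(\mu_E|_{\Lambda_{t_j}})$ for all $j$. Fix
such a $z$, and let $\ell_j$ be the functional belonging to $(z_0,z,t_j)$. We
claim that two of the $\ell_j$ are linearly independent on $C_0^\infty(U)$.

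Suppose not. Since $\ell_j(f)/t_j\to\mu_E(f)$ for every $f$, we then have
$\ell_j=m_j\mu_E$ on $C^\infty_0(U)$, with $m_j/t_j\to1$. By the choice of $U$
there is a ball $U'\Subset U$ on which the projection of $\mu_E$ to $X$ dominates
a positive multiple of the volume. The orbit segment $\{\Phi^tz:0\le t\le t_j\}$
projects to a curve of length $O(t_j)$. Because $d\ge2$, its neighbourhood of
radius $\kappa/t_j$ covers less than half of $U'$ if $\kappa>0$ is small and
fixed. Hence there are $f_j\in C_0^\infty(U)$ with $0\le f_j\le1$ which vanish on
the curve, equal one on half of $U'$, and have Lipschitz constants $O(t_j)$.
Then $\mu_E(f_j)$ is bounded away from zero, whereas
\[
m_j\,\mu_E(f_j)=\ell_j(f_j)=e(f_j)=O(t_j^{1/2})\ .
\]
This contradicts $m_j/t_j\to1$ and proves the claim.

After renumbering, $\ell_1$ and $\ell_2$ are independent. Put
$k_i:=k(z_0,z,t_i)$ and
\begin{equation}
\cG:=\bigl\{\vecC\in\cV^3:\ k_1^{60}k_2^{60}\neq k_2^{60}k_1^{60}\bigr\}\ .
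\end{equation}
Choose $\varphi_1,\varphi_2\in C_0^\infty(U)$ with $\ell_i(\varphi_l)=\delta_{il}$.
For $\vecC=\epsilon(\varphi_1,\varphi_2,0)$, (\ref{linear}) gives
$[k_1^{60},k_2^{60}]=-900\,\epsilon^2[\sigma_1,\sigma_2]+O(\epsilon^3)$. Thus
$\cG\ne\emptyset$, and (a) follows from continuity and analyticity.

Finally let $\vecC\in\cG$. By the list in the proof of Proposition \ref{spins},
sixtieth powers commute in every proper closed subgroup of $\SU(2)$. By continuity
and the choice of $z_0$ and $z$, the matrices $k(z_0',z_1,t_1)$ and
$k(z_0',z_2,t_2)$ therefore generate a dense subgroup for a set of triples
$(z_0',z_1,z_2)\in\Lambda\times\Lambda_{t_1}\times\Lambda_{t_2}$ of positive
measure. By (\ref{commute}) and Schur's lemma, $M$ is scalar on a set of positive
measure. This set and the function $\tr M$ are invariant, so $M$ is a constant
multiple of $\eins_n$. Since smooth $F$ are dense, the transport is irreducible
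for every $s$. Theorem \ref{QE} gives quantum ergodicity, and the case $s=3$ of
Proposition \ref{spins} gives $\Gamma=\SU(2)$.
\end{proof}

In negative curvature one can say exactly which Zeeman terms are exceptional. We
use two known results.
\begin{enumerate}
\item[(R1)] For a smooth volume preserving Anosov flow on a closed connected
manifold, every $L^2$-section invariant under a smooth unitary transport is
smooth \cite[sec.~2.2]{Lef23}.
\item[(R2)] Let $\mathsf X$ be the geodesic vector field of a closed oriented
manifold of negative sectional curvature, and $\Psi(x)$ a smooth skew-hermitian
matrix function. Every smooth solution of $\mathsf Xf+\Psi f=0$ on the unit sphere
bundle is constant. This is \cite[Thm.~1.3]{GPSU16} for the trivial connection,
which has no non-trivial conformal Killing tensors \cite{DaiSha10}.
\end{enumerate}

\begin{theorem}
\label{Zeeman}
Let $X$ be closed and oriented with metric $\mathsf g$, and let
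$\hat H=(-\hbar^2\Delta_{\mathsf g}+V)\eins_n+\hbar W$, with $V(x)$ real and
$W(x)$ hermitian, both smooth. Suppose that $E>\max V$ and that $(E-V)\mathsf g$
has negative sectional curvature. Then $\hat H$ is quantum ergodic if and only if
the matrices $W(x)$, $x\in X$, have no common invariant subspace other than $0$
and $\kz^n$. For $W=\vecB\cdot\vecSig$ and any spin $s\ge1/2$, this holds if and
only if the vectors $\vecB(x)$ do not all lie on one line through the origin.
\end{theorem}

\begin{proof}
If there is such a subspace, its orthogonal projection $Q$ commutes with $\hat H$.
In a joint eigenbasis the expectation values of $Q$ are $0$ or $1$, whereas
$0<\mean{Q}<1$. So $\hat H$ is not quantum ergodic.

Suppose there is none. The Hamiltonian vector field on $\Omega_E$ is $2(E-V)$
times the geodesic vector field $\mathsf X$ of the Jacobi metric
$(E-V)\mathsf g$. In particular, conditions 1.--3.\ hold. A constant of motion $M$
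solves
\[
\mathsf XM+\frac{\ui}{2(E-V)}\,[W,M]=0\ .
\]
It is smooth by (R1) and constant by (R2). Hence it commutes with every $W(x)$,
and is scalar by Schur's lemma. Theorem \ref{QE} now applies. The last statement
holds because two independent vectors generate the Lie algebra of $\SU(2)$.
\end{proof}

\section{Discussion}
\label{sec6}

Theorem \ref{Zeeman} suggests that the perturbations in Theorem \ref{QE} might be
superfluous, so that quantum ergodicity of $\hat H$ alone would imply
irreducibility. This is false. As in Gutkin's billiard example \cite{Gut09}, a
symmetry combined with a simple spectrum can hide a classical constant of motion.

Let $X$ be a closed hyperbolic surface, $E=1$, and $a$ a real one-form whose
integral over some closed geodesic equals $1$. On $L^2(X)\otimes\kz^2$ consider
\begin{equation}
\hat H_W:=\hbar^2(\nabla^*\nabla+W)\ ,\qquad\nabla:=\ud+\ui\,a\,\sigma_2\ ,
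\end{equation}
where $W(x)$ is a smooth real symmetric matrix. All these operators have
$H_0=|p|^2$ and $H_1=2\langle a,p\rangle\sigma_2$, so $\sigma_2$ is a constant of
motion.

\begin{theorem}
\label{counter}
The operator $\hat H_W$ is quantum ergodic for a residual set of $W$ in
$C^\infty$, but not for $W=0$. Thus no condition on $H_0$ and $H_1$ is both
necessary and sufficient for quantum ergodicity.
\end{theorem}

\begin{proof}
For $W=0$ the operator commutes with $\sigma_2$, so it is not quantum ergodic.

Write a constant of motion in an eigenbasis of $\sigma_2$. Its diagonal entries
are invariant, and hence constant. An off-diagonal entry $f$ is smooth by (R1)
and solves $\dot f=\pm2\ui\,a(\dot x)f$. Thus $|f|$ is constant, and
$f=\ue^{\pm2\ui}f$ on the chosen closed geodesic, so $f=0$. For every observable
we therefore have $PB_0=\mean{B_0}\eins_2+\kappa\sigma_2$ with some
$\kappa\in\rz$. By (\ref{variance}), $S_2(\hat B-\kappa\sigma_2)\to0$.

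Since $\ui\sigma_2$ is a real matrix, $\nabla^*\nabla+W$ commutes with complex
conjugation. If its spectrum is simple, every eigenvector is real up to a phase,
and then $\langle\psi,\sigma_2\psi\rangle=0$. In that case
$S_2(\hat B)=S_2(\hat B-\kappa\sigma_2)\to0$.

It remains to show that the spectrum is generically simple, for which we follow
the usual argument \cite{Uhl76}. Simplicity of the first $k$ eigenvalues is an
open condition on $W$. Let $\psi,\varphi$ be real orthonormal eigenvectors with
the same eigenvalue. If no real symmetric perturbation of $W$ split this
eigenvalue to first order, then $\psi\psi^T=\varphi\varphi^T$ and
$\psi\varphi^T+\varphi\psi^T=0$ at every point. The first identity gives
$\varphi(x)=\pm\psi(x)$, and the second then gives $\psi(x)=0$, which is absurd.
Finitely many arbitrarily small perturbations thus make the first $k$ eigenvalues
simple, and Baire's theorem completes the proof.
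\end{proof}

Two forms of the converse survive without leaving the class of Hamiltonians of
section \ref{sec2}. The second rests on varying a parameter, an idea used in
\cite{Has10,Gom18}. The difficulty here is that the natural polarised quasimodes
have errors of order $\hbar^2$, which for $d=2$ is the mean level spacing. We
reduce these errors to $\hbar^{5/2}$, on average over the parameter.

\begin{theorem}
\label{converse}
Let $\Phi^t$ be ergodic, and suppose that there is a smooth non-scalar constant
of motion. By (R1) this holds whenever $\Phi^t$ is Anosov and the spin transport
is not irreducible.
\begin{enumerate}
\item[(a)] There is a Hamiltonian $\hat H'$ as in section \ref{sec2}, with the
same $H_0$ and the same $H_1|_{\Omega_E}$ as $\hat H$, that is not quantum
ergodic.
\item[(b)] If $d=2$, there is an observable $\hat J$, whose principal symbol on
$\Omega_E$ is a constant of motion, such that $\hat H+\hbar\tau\hat J$ fails to
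be quantum ergodic for almost every $\tau\in\rz$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may take the constant of motion to be hermitian. Its eigenvalues are constant,
so it has a smooth invariant spectral projection $Q\ne0,\eins_n$. Extend
$2Q-\eins_n$ to a compactly supported hermitian symbol $J_0$ with $J_0^2=\eins_n$
on $\cO:=\{|H_0-E|<2\varepsilon_0\}$, for some small $\varepsilon_0>0$. Note that
$|\mean{J_0}|<1$. Let $\hat J:=\varphi(\hat J_0)$, where
$\varphi\in C_0^\infty(\rz)$ is real, vanishes near $0$ and equals $\pm1$ near
$\pm1$. By the functional calculus, $\hat J$ has principal symbol $J_0$ on $\cO$,
and $\hat J^2=1$ microlocally in $\cO$. Put
\begin{equation}
\hat G:=\tfrac14\,[[\hat H,\hat J],\hat J]\ ,\qquad\hat H'':=\hat H-\hat G\ .
\end{equation}
Then $\hat G/\hbar$ is an observable. Its principal symbol vanishes on
$\Omega_E$, because $LJ_0=0$ there. Microlocally in $\cO$ one has
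$\hat G=\frac12(\hat H-\hat J\hat H\hat J)$, so that $\hat J$ anticommutes with
$\hat G$ and commutes with $\hat H''$.

The operator $\hat H''$ has $O(\hbar^{-d})$ eigenvalues in
$[E-\varepsilon_0,E+\varepsilon_0]$. We can thus choose
$\varepsilon_\pm\in[\varepsilon_0/2,\varepsilon_0]$ such that
$E\pm\varepsilon_\pm$ have distance at least $c\hbar^d$ from its spectrum. The
spectral projection $\tilde\Pi$ for $[E-\varepsilon_-,E+\varepsilon_+]$ is
microlocalised in $\cO$, so $[\hat H'',\hat J]\tilde\Pi=O(\hbar^\infty)$. The
argument of (\ref{DK}) gives $(1-\tilde\Pi)\hat J\tilde\Pi=O(\hbar^\infty)$.
Hence the sign $J'$ of $\tilde\Pi\hat J\tilde\Pi$ is an involution on
$\ran\tilde\Pi$ with $J'=\hat J\tilde\Pi+O(\hbar^\infty)$. Define $\hat H'$ as
$\frac12(\hat H''+J'\hat H''J')$ on $\ran\tilde\Pi$, and as $\hat H''$ on the
orthogonal complement. The difference $\hat H'-\hat H''$ is $O(\hbar^\infty)$ and
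is microlocalised in a compact set, so its symbol is $O(\hbar^\infty)$ with all
derivatives. As $\hat H'$ commutes with $J'$ on $\ran\tilde\Pi$, this space has an
orthonormal basis with
\begin{equation}
\hat K'e_j=\lambda_je_j\ ,\qquad\hat Je_j=s_je_j+O(\hbar^\infty)\ ,\qquad
s_j=\pm1\ ,
\end{equation}
where $\hat K':=(\hat H'-E)/\hbar$. Since $|\mean{J_0}|<1$, this proves (a).

For (b) we study
\[
\hat K_\tau:=\hat K+\tau\hat J=\hat K'+\tau\hat J+\hat W\ ,\qquad
\hat W=\hat G/\hbar+O(\hbar^\infty)\ ,
\]
for $|\tau|\le\tau_0$, with $\tau_0$ arbitrary. The principal symbol of $\hat W$
is divisible by $H_0-E$, and therefore
\begin{equation}
\label{Wbound}
\|\hat Wv\|\le c\hbar\,\bigl(\|v\|+\|\hat K'v\|\bigr)\ .
\end{equation}
Fix a large $\rho$, and let $\Pi_\rho$ project onto the span of the $e_j$ with
$|\lambda_j|\le\rho$. For $d=2$ there are $O(\hbar^{-1})$ such $j$, by Proposition
\ref{Szego}. For each of them $e_j$ and $\hat We_j$ are microlocalised on
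$\Omega_E$. The anticommutation with $\hat J$ and (\ref{Wbound}) then give
\[
\hat We_j=\sum_{k:\,s_k=-s_j}W_{kj}\,e_k+O(\hbar^\infty)\ ,\qquad
\sum_k|W_{kj}|^2=O(\hbar^2)\ .
\]
Let $\lambda_k(\tau):=\lambda_k+\tau s_k$ and
$\gamma_{kj}:=\lambda_k(\tau)-\lambda_j(\tau)$. With sums restricted to
$s_k=-s_j$, set
\[
v_j:=\sum_{|\gamma_{kj}|>\hbar}\frac{W_{kj}}{\gamma_{kj}}\,e_k\ ,\qquad
w_j:=\sum_{|\gamma_{kj}|\le\hbar}W_{kj}\,e_k\ .
\]
Then
\[
r_j:=\bigl(\hat K_\tau-\lambda_j(\tau)\bigr)(e_j-v_j)
=w_j-\hat Wv_j+O(\hbar^\infty)\ .
\]
Each $\gamma_{kj}$ in these sums has slope $\pm2$ in $\tau$, so
$\int\|v_j\|^2\,\ud\tau=O(\hbar)$ and $\int\|w_j\|^2\,\ud\tau=O(\hbar^3)$.
Moreover $\|\hat K'v_j\|=O(\hbar+\|v_j\|)$. From (\ref{Wbound}) we obtain
\begin{equation}
\label{residual}
\int_{-\tau_0}^{\tau_0}\|r_j\|^2\ \ud\tau=O(\hbar^3)\ .
\end{equation}

Put $\eta:=\hbar^{5/4}$. Let $f_\tau:\rz\to\{\pm1\}$ equal $+1$ precisely within
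distance $\eta$ of the set $\{\lambda_k(\tau):s_k=1,\ |\lambda_k|\le\rho\}$, and
let $D_\tau:=f_\tau(\hat K_\tau)-\hat J$. For fixed $j$, outside a set of $\tau$
of measure $O(\eta/\hbar)$, one has $|\gamma_{kj}|>2\eta$ for all $k$ with
$s_k=-s_j$ and $|\lambda_k|\le\rho$. For these $\tau$ the function $f_\tau$ equals
$s_j$ within distance $\eta$ of $\lambda_j(\tau)$, and the spectral theorem yields
\[
\|D_\tau e_j\|\le2\|v_j\|+2\|r_j\|/\eta+O(\hbar^\infty)\ .
\]
For the other $\tau$ we use that $D_\tau$ is uniformly bounded. By
(\ref{residual}),
\[
\hbar\int_{-\tau_0}^{\tau_0}\|D_\tau\Pi_\rho\|_\HS^2\ \ud\tau
=O\bigl(\hbar+\hbar^3/\eta^2+\eta/\hbar\bigr)=O(\hbar^{1/4})\ .
\]
Along a suitable sequence $\hbar\to0$ we therefore have
$\hbar\,\|D_\tau\Pi_\rho\|_\HS^2\to0$ for almost every $|\tau|\le\tau_0$.

Now let $\psi$ be a normalised eigenvector of $\hat K_\tau$ with eigenvalue in
$[-\omega,\omega]$. Then $\|\hat K'\psi\|$ is bounded, so
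$\|(1-\Pi_\rho)\psi\|\le c/\rho$ with $c$ independent of $\rho$. Since
$\langle\psi,f_\tau(\hat K_\tau)\psi\rangle=\pm1$,
\[
\bigl|\langle\psi,\hat J\psi\rangle-\mean{J_0}\bigr|
\ \ge\ 1-|\mean{J_0}|-c'/\rho-\|\Pi_\rho D_\tau\psi\|\ ,
\]
again with $c'$ independent of $\rho$. Choose $\rho$ such that
$c'/\rho<1-|\mean{J_0}|$. By Proposition \ref{Szego} the number of such
eigenvectors in a basis is asymptotic to a positive multiple of $\hbar^{-1}$,
while $\sum_\psi\|\Pi_\rho D_\tau\psi\|^2\le\|D_\tau\Pi_\rho\|_\HS^2=o(\hbar^{-1})$
along our sequence. Hence $S_2(\hat J)$ does not tend to zero, whichever
eigenbases are chosen.
\end{proof}

For Anosov flows, Theorems \ref{QE} and \ref{converse}(a) show that all
Hamiltonians with given $H_0$ and $H_1|_{\Omega_E}$ are quantum ergodic if and
only if the spin transport is irreducible. By part (b), the quantum ergodicity in
Theorem \ref{counter} is destroyed by a field of almost any strength along the
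conserved axis.

We have not been able to settle three points. We do not know whether generic
smooth couplings are irreducible over every ergodic flow, without hyperbolicity.
We also do not know whether Theorem \ref{converse}(a) holds when the constants of
motion are only measurable, or whether part (b) holds for $d\ge3$.

\end{document}
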